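\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\SH}{\operatorname{SH}}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\hrec}{h_{\mathrm{rec}}}

\begin{document}

\title[Barcode entropy and the gap to topological entropy]{Barcode entropy for Reeb flows: a sharper upper bound and the gap to topological entropy}
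\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fender, Lee and Sohn bounded the barcode entropy of a Reeb flow by its topological entropy. We replace topological entropy by the entropy of the orbit segments that close up with an exponentially small error, and we show that the bound also holds for exponentially short bars. On every contact manifold of dimension at least $7$, there are contact forms for which the new bound is strictly smaller than the old one. Hence the equality of barcode entropy and topological entropy, known in dimension $3$, fails in all these dimensions. On standard spheres of dimension at least $13$, we construct Reeb flows with zero barcode entropy and positive topological entropy.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(W,\lambda)$ be a Liouville domain with contact boundary $(Y,\alpha)$. The filtered symplectic homology of $W$ is a persistence module. Write $b_\epsilon(T)$ for the number of its bars that begin below $T$ and are longer than $\epsilon$. The \emph{barcode entropy} is
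\[
\hbar(\alpha):=\lim_{\epsilon\searrow0}\ \limsup_{T\to\infty}\frac1T\log^+b_\epsilon(T).
\]
Invariants of this kind were introduced by \c{C}ineli, Ginzburg and G\"urel \cite{CGG1} for Hamiltonian diffeomorphisms, and by Ginzburg, G\"urel and Mazzucchelli \cite{GGM} for geodesic flows. Fender, Lee and Sohn \cite{FLS} defined $\hbar(\alpha)$ and proved
\begin{equation}\label{eqn FLS}
\hbar(\alpha)\le\htop(\alpha)
\end{equation}
when $\alpha$ is non-degenerate and $c_1(W)=0$.

\c{C}ineli, Ginzburg, G\"urel and Mazzucchelli \cite{CGGM1} then treated arbitrary Liouville domains. They proved that $\hbar(\alpha)$ is at least the entropy of any compact hyperbolic invariant set, and deduced that \eqref{eqn FLS} is an equality when $\dim Y=3$. The upper bound has been refined in two ways. For Hamiltonian diffeomorphisms, the threshold $\epsilon$ may decay subexponentially \cite{CGG2}; the Reeb version of this is conjectured in \cite[Section 1.2]{CGGM1}. Also, $\hbar$ is bounded by the metric entropy of a limit of approximately periodic orbits \cite{CGG3}. See \cite{CGGM2} for a survey.

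In higher dimensions, \c{C}ineli \cite{Ci} found Hamiltonian diffeomorphisms of certain closed symplectic manifolds with $\hbar=0<\htop$. It is pointed out in \cite[Section 1.2]{CGGM1} that this construction does not readily extend to Reeb flows, although equality is not expected for them either. We know of no earlier Reeb flow for which \eqref{eqn FLS} is strict.

In this paper we sharpen both sides of \eqref{eqn FLS}, and we show that it can be strict in every dimension from $7$ on.

\subsection{Results}
All contact forms are $C^\infty$. We make no assumption on non-degeneracy, on $c_1(W)$, or on the coefficient field.

The \emph{recurrence entropy} $\hrec(\alpha)$ is defined like $\htop(\alpha)$, except that one counts only the orbit segments of length about $T$ whose two ends are $e^{-CT}$-close, with $C$ arbitrarily large (Definition \ref{def rec}). Thus $\hrec\le\htop$, and $\hrec$ does not involve a filling.

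\begin{thm}[= Theorem \ref{thm bound}]\label{intro bound}
For every Liouville domain and every $\eta>0$, there is a constant $B$ such that
\[
b_\epsilon(T)\le B\,\epsilon^{-\eta}\,e^{(\hrec(\alpha)+\eta)T}\qquad\text{for all } T\ge0,\ 0<\epsilon\le1 .
\]
In particular, for every $c>0$,
\[
\hbar(\alpha)\le\limsup_{T\to\infty}\frac1T\log^+b_{e^{-cT}}(T)\le\hrec(\alpha)\le\htop(\alpha).
\]
\end{thm}

This contains the subexponential refinement conjectured in \cite{CGGM1}. The range of thresholds is optimal: for every threshold that decays faster than exponentially, the number of bars can grow superexponentially while $\htop=0$ (Proposition \ref{prop optimal}).

The next theorem shows that $\hrec$ is a real improvement on $\htop$.

\begin{thm}[= Theorem \ref{thm gap}]\label{intro gap}
Let $(Y,\xi)$ be a closed cooriented contact manifold with $\dim Y\ge7$. There is a constant $h_*\ge0$, equal to $0$ for the standard sphere, such that for all $\epsilon,M>0$ some contact form $\alpha$ for $\xi$ satisfies
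\[
\hrec(\alpha)\le h_*+\epsilon,\qquad \htop(\alpha)\ge M.
\]
For every Liouville filling of $(Y,\xi)$, we have $\hbar(\alpha)\le h_*+\epsilon$, while $\alpha$ is a $C^\infty$-limit of contact forms with $\hbar\ge M$.
\end{thm}

So barcode entropy is not upper semi-continuous in the $C^\infty$-topology. This answers a question in \cite[Section 1.2]{FLS}. In higher dimensions, even the whole barcode fails to detect whether the topological entropy is positive.

\begin{thm}[= Theorem \ref{thm zero}]\label{intro zero}
Let $(Y,\xi)$ be a contact manifold with a Liouville filling and $\dim Y\ge13$. For every $M>0$, there is a smooth path $\{\alpha_s\}_{s\in[0,1]}$ of contact forms for $\xi$, all with the same barcode, such that $\htop(\alpha_0)\le h_*$ and $\htop(\alpha_1)\ge M$. In particular, each standard sphere of dimension at least $13$ carries a contact form with $\hbar=0<\htop$.
\end{thm}

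The proof of Theorem \ref{intro bound} uses the Lagrangian tomograph of \cite{CGG1}, adapted to Reeb flows as in \cite{FLS}. The new point is to shrink the tomograph exponentially. The usual Crofton inequality would then lose a fixed negative power of its radius. We reduce this to an arbitrarily small power by using Yomdin's reparametrizations \cite{Yo,Gr1} in place of his volume estimate. These reparametrizations were used to count periodic points by Burguet \cite{Bur}.

In both families of examples, a Hamiltonian flow with zero entropy drives a horseshoe at the rate at which it winds around a circle. For Theorem \ref{intro gap}, one trapped orbit winds quickly and all almost closed orbits wind slowly. The trap is in the spirit of plug constructions, cf.\ \cite{GRZ}, and entropy carried by a singular level of an integrable flow appears in \cite{BT}. For Theorem \ref{intro zero}, closed orbits do not wind at all. As in \cite{Ci}, an irrationality is responsible for this; here it is provided by an arithmetic nilmanifold.

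\subsection{Further directions}
Dimension $5$ is now the only one in which we do not know whether $\hbar=\htop$ always holds. We also do not know whether $\hbar=0<\htop$ can occur in dimensions $5$ to $11$. Finally, our examples are degenerate, and we do not know whether they can be made non-degenerate.

\section{Preliminary: Entropy, barcodes and reparametrizations}

In this section we fix notation and collect the results that we quote. The letter $B$ denotes a constant that may change from line to line. It never depends on the times $T,n,k$ or on the small parameters $\epsilon,\rho$ of Section \ref{sec bound}.

\subsection{Setting and notations}
Consider a flow or a map on a compact metric space, and a subset $E$. Let $\cov(E,T,\delta)$ be the least cardinality of a cover of $E$ by sets whose images at all times in $[0,T]$ have diameter at most $\delta$. The \emph{growth} of a family of sets $E_T$ is
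\[
\gr(E_T):=\sup_{\delta>0}\ \limsup_{T\to\infty}\frac1T\log^+\cov(E_T,T,\delta).
\]
The topological entropy is the growth of the whole space. Let $\varphi^t$ be the Reeb flow of $\alpha$, and fix a Riemannian distance $d$ on $Y$.

\begin{definition}\label{def rec}
For $C>0$, set
\[
R_C(T):=\{x\in Y \mid d(x,\varphi^tx)\le e^{-CT}\text{ for some }t\in[T,T+1]\}.
\]
The {\bf recurrence entropy} of $\alpha$ is $\hrec(\alpha):=\inf_{C>0}\gr(R_C(T))$.
\end{definition}

This number does not depend on $d$. We use three classical facts about entropy.
\begin{enumerate}
\item[(E1)] A flow on a compact surface has zero entropy \cite{You}.
\item[(E2)] The entropy of a system is at most the entropy of a factor plus the supremum of the growths of the fibers \cite[Theorem 17]{Bo}. In particular, it is the supremum of the entropies on the level sets of any continuous first integral.
\item[(E3)] The entropy of a suspension flow with return times in $[\frac12,2]$ is within a factor $2$ of that of the return map, by Abramov's formula and the variational principle.
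\end{enumerate}

Our sign convention is $i_{X_H}\omega=-dH$. The flow of $H$ is $\phi_H^t$, and the action of a periodic orbit is $\int\lambda-\int H\,dt$. The set $\Spec(\alpha)$ of periods of closed Reeb orbits is closed and has measure zero.

\subsection{Facts from Floer theory}
We follow the conventions of \cite[Sections 2 and 3]{CGGM1}, where degenerate forms are allowed. Let $\widehat W=W\cup([1,\infty)_r\times Y)$ be the completion of $W$, let $W_r=W\cup([1,r]\times Y)$, and let $m=\dim W$.

Choose $a>0$ with $na\notin\Spec(\alpha)$ for all $n\in\N$. Fix a smooth Hamiltonian $H$ that vanishes on $W$ and depends only on $r$ outside $W$, with $H''>0$ on $(1,r_0)$ and $H=ar-A$ for $r\ge r_0$. Put $f:=\phi_H^1$. Then $f$ is the identity on $W$, and $f^n(r,x)=(r,\varphi^{nH'(r)}x)$.

There are bijections $\mathfrak a_n:[0,na]\to[0,nA]$ with $\mathfrak a_n'\ge1$, and isomorphisms
\[
\SH^{<\tau}(W)\cong\HF^{<\mathfrak a_n(\tau)}(nH),\qquad \tau\le na,
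\]
that commute with the persistence maps; see \cite[Section 4.1]{FLS} and \cite[Section 3]{CGGM1}.

\begin{lem}\label{lem floer}
Let $0<\epsilon\le1$. Let $K$ be a non-degenerate Hamiltonian such that $K-nH$ is compactly supported and $\sup|K-nH|<\epsilon/2$. Then $b_\epsilon(na-3)$ is at most the number of $1$-periodic orbits of $K$ with action less than $nA-2$.
\end{lem}

\begin{proof}
Since $\mathfrak a_n'\ge1$, the bars counted by $b_\epsilon(na-3)$ give distinct bars of $\HF(nH)$ that are longer than $\epsilon$ and begin below $nA-3$. The modules $\HF(nH)$ and $\HF(K)$ are interleaved by continuation maps, at distance less than $\epsilon/2$. By the Isometry Theorem, our bars are matched with distinct bars of $\HF(K)$ beginning below $nA-2$. The number of those is at most the number of generators with action below $nA-2$.
\end{proof}

Once a filling $W$ of $(Y,\xi)$ is fixed, every contact form for $\xi$ is realized on the boundary of a domain in $\widehat W$, and so has a barcode. The next lemma is a standard rigidity argument.

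\begin{lem}\label{lem isospectral}
If $\alpha_s$ is a smooth path of contact forms for $\xi$ and $\Spec(\alpha_s)$ is independent of $s$, then so is the barcode of $\alpha_s$.
\end{lem}

\begin{proof}
Fix $0<\tau_1<\tau_2$ outside the common spectrum, and let $\mathrm{rk}_s(\tau_1,\tau_2)$ be the rank of $\SH^{<\tau_1}(\alpha_s)\to\SH^{<\tau_2}(\alpha_s)$. If $e^{-\delta}<\alpha_{s'}/\alpha_s<e^\delta$, then the transfer maps give
\[
\mathrm{rk}_s(\tau_1,\tau_2)\ge\mathrm{rk}_{s'}(e^{-\delta}\tau_1,e^\delta\tau_2);
\]
see \cite[Chapter 9]{PRSZ}. For small $\delta$, the right side equals $\mathrm{rk}_{s'}(\tau_1,\tau_2)$, because the spectrum is closed. By symmetry, the rank is locally constant in $s$. These ranks determine the barcode, since the spectrum is nowhere dense.
\end{proof}

\subsection{Yomdin's reparametrizations}
Let $Q=[0,1]^m$. We give Euclidean spaces the maximum norm, and write $\|\Phi\|_\nu$ for the supremum of the partial derivatives of $\Phi$ of orders $1,\dots,\nu$. The following is Gromov's form of Yomdin's main lemma \cite{Yo}, \cite[Section 3]{Gr1}. A complete proof of the underlying algebraic lemma is in \cite{BN}.

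\begin{lem}\label{lem YG}
There is a constant $A_0=A_0(m,N,\nu)$ with the following property. If $\Phi:Q\to\R^N$ is $C^\nu$ and $\|\Phi\|_\nu\le L$ with $L\ge1$, then $\{|\Phi|\le1\}$ is covered by the images of at most $A_0L^{m/\nu}$ maps $\tau:Q\to Q$ with $\|\tau\|_\nu\le1$ and $\|\Phi\circ\tau\|_\nu\le1$.
\end{lem}

Embed $W_{r_0+2}$ in some $\R^N$, and extend $f$ to a smooth compactly supported map $\R^N\to\R^N$. Let $\Lambda\ge1$ be a Lipschitz constant for the extension. The next lemma is well known, cf.\ \cite{Buz}; we prove the form that we need.

\begin{lem}\label{lem bowen}
Suppose $\frac m\nu\log\Lambda<\eta$. There are $\delta,B>0$ such that the following holds for all $n$. If $E\subset W_{r_0+1}$ and $\operatorname{diam}f^j(E)\le\delta$ for $0\le j\le n$, then $E$ is covered by the images of at most $Be^{\eta n}$ maps $\sigma:Q\to W_{r_0+2}$ with $\|\sigma\|_\nu\le B$ and $\|f^n\circ\sigma\|_\nu\le B$.
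\end{lem}

\begin{proof}
Fix a large integer $\ell$ and a point $p\in E$. Put $p_j=f^{j\ell}p$ and
\[
\Phi_j(v)=\delta^{-1}\big(f^\ell(p_j+\delta v)-p_{j+1}\big).
\]
If $\delta$ is small in terms of $\ell$, then $\|\Phi_j\|_\nu\le\Lambda^\ell$. Cover $W_{r_0+1}$ by finitely many maps $\sigma_0:Q\to W_{r_0+2}$ with $\|\sigma_0\|_\nu\le\delta$. For one of them, set $u_j=\delta^{-1}(f^{j\ell}\circ\sigma_0-p_j)$, so that $u_{j+1}=\Phi_j\circ u_j$.

For each $j\le n/\ell$, we cover $\sigma_0^{-1}(E)$ by maps $\Theta:Q\to Q$ with $\|\Theta\|_\nu\le1$ and $\|u_j\circ\Theta\|_\nu\le1$. For $j=0$, take the identity. Given $\Theta$ at step $j$, the chain rule gives $\|u_{j+1}\circ\Theta\|_\nu\le c\Lambda^\ell$ with $c=c(m,N,\nu)\ge1$. Moreover, $|u_{j+1}|\le1$ on $\sigma_0^{-1}(E)$. Apply Lemma \ref{lem YG} to $(\Theta,u_{j+1}\circ\Theta)$, and replace $\Theta$ by the maps $\Theta\circ\tau$. This multiplies the number of maps by at most $A_0(c\Lambda^\ell)^{m/\nu}$, which is at most $e^{\eta\ell}$ for large $\ell$.

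After the last step, set $\sigma=\sigma_0\circ\Theta$. The remaining iterates, fewer than $\ell$ in number, change the norms by a bounded amount.
\end{proof}

\section{Barcode entropy vs the recurrence entropy}\label{sec bound}

The goal of this section is the following estimate.

\begin{thm}\label{thm bound}
For every $\eta>0$ there is $B$ such that $b_\epsilon(T)\le B\epsilon^{-\eta}e^{(\hrec(\alpha)+\eta)T}$ for all $T\ge0$ and $0<\epsilon\le1$.
\end{thm}

\subsection{Sketch of the proof}
We perturb $nH$ in a finite-dimensional family of radius $\rho$. If $\rho\ll\epsilon$, almost every member of the family has at least $b_\epsilon(na-3)$ fixed points in $W_{r_0+1}$. These points return to within $O(\rho)$ of themselves under $f^n$, so for exponentially small $\rho$ they are controlled by $\hrec$. It remains to bound the average number of fixed points in one dynamical ball, losing only a small power of $\rho$.

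\subsection{Lagrangian tomograph}
Choose functions $g_1,\dots,g_d$ supported in the interior of $W_{r_0+2}$ whose differentials span $T_q^*\widehat W$ at each $q\in W_{r_0+1}$. For $s\in\R^d$, let $g_s=\sum s_ig_i$ and $\psi_s=\phi^1_{g_s}$. The graphs of the maps $\psi_s$ form the tomograph. There is $\rho_0>0$ such that $s\mapsto\psi_s(q)$ is a submersion for $|s|\le\rho_0$ and $q$ near $W_{r_0+1}$. We allow ourselves to decrease $\rho_0$, independently of $n$. Set
\[
N_n(s):=\#\{q\in W_{r_0+1}\mid f^nq=\psi_sq\}.
\]

\begin{lem}\label{lem tomograph}
There is $c_0>0$ such that, for $0<\epsilon\le1$ and almost every $s$ with $|s|\le c_0\epsilon$,
\[
b_\epsilon(na-3)\le N_n(s).
\]
\end{lem}

\begin{proof}
Let $\beta\ge0$ be supported in $(0,1)$ with integral $1$, and set
\[
K_s=nH-\beta(t)\,g_s\circ\phi_H^{-nt}.
\]
For small $c_0$, we have $|s|\le\rho_0$ and $\sup|K_s-nH|<\epsilon/2$. The flow of $K_s$ is $\phi_H^{nt}\circ\phi_{g_s}^{-\int_0^t\beta}$. Hence its $1$-periodic orbits start at the points $\psi_sq$ with $f^nq=\psi_sq$. By Sard's theorem, for almost every $s$, those with $q\in W_{r_0+1}$ are non-degenerate.

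An orbit with $q\notin W_{r_0+1}$ lies in $\{r>r_0\}$ when $c_0$ is small. There $\phi_H^t$ preserves $\lambda$, and $\lambda(X_H)-H=A$. So its action is $nA$ plus an average of $g_s-\lambda(X_{g_s})$, and this exceeds $nA-1$ when $c_0$ is small.

Now let $K$ be a non-degenerate, compactly supported and sufficiently $C^\infty$-small perturbation of $K_s$. Each orbit of $K$ with action less than $nA-2$ is close to one of the $N_n(s)$ non-degenerate orbits above, and there is at most one near each. Lemma \ref{lem floer} completes the proof.
\end{proof}

\subsection{Crofton type inequality}
For $0<\rho\le\rho_0$, let
\[
Z_n(\rho):=\{q\in W_{r_0+1}\mid f^nq=\psi_sq\text{ for some }|s|\le\rho\}.
\]

\begin{lem}\label{lem crofton}
Let $\eta,\nu,\delta$ be as in Lemma \ref{lem bowen}. Then
\[
\rho^{-d}\int_{|s|\le\rho}N_n(s)\,ds\le B\,\rho^{-m/\nu}\,e^{\eta n}\cov(Z_n(\rho),n,\delta).
\]
\end{lem}

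\begin{proof}
Near each point of $W_{r_0+1}$, we can split the coordinates as $s=(s',s'')\in\R^m\times\R^{d-m}$ so that $(q,s)\mapsto(q,\psi_sq,s'')$ is an embedding for small $s$. After decreasing $\rho_0$, we obtain a finite cover of $W_{r_0+1}$ by compact sets $M_i$, a splitting for each $i$, and smooth compactly supported maps $S_i:\R^N\times\R^N\times\R^{d-m}\to\R^m$ such that
\[
S_i(q,\psi_sq,s'')=s'\qquad\text{for }q\in M_i,\ |s|\le\rho_0.
\]

By Lemma \ref{lem bowen}, $Z_n(\rho)$ is covered by at most $Be^{\eta n}\cov(Z_n(\rho),n,\delta)$ maps $\sigma$. Fix $\sigma$, $i$ and $s''$, and put
\[
\Phi(u)=S_i\big(\sigma(u),f^n\sigma(u),s''\big).
\]
Then $\|\Phi\|_\nu\le B$. If $q=\sigma(u)\in M_i$ solves $f^nq=\psi_sq$ with $|s|\le\rho$, then $\Phi(u)=s'$.

Apply Lemma \ref{lem YG} to $\Phi/\rho$. It covers $\{|\Phi|\le\rho\}$ by at most $B\rho^{-m/\nu}$ maps $\tau$ with $\|\Phi\circ\tau\|_1\le\rho$. For each of them, the area formula gives
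\[
\int_{\R^m}\#(\Phi\circ\tau)^{-1}(s')\,ds'=\int_Q|\det d(\Phi\circ\tau)|\le m!\,\rho^m.
\]
Sum over $\tau$, integrate over $|s''|\le\rho$, and sum over $i$ and $\sigma$.
\end{proof}

\subsection{The proof of Theorem \ref{thm bound}}
\begin{proof}
Fix $\eta>0$. Choose $C$ with $\gr(R_C(T))\le\hrec+\eta$. Choose $\nu$ with
\[
\frac m\nu\le\frac{\eta}{C+1},\qquad \frac m\nu\log\Lambda<\eta a,
\]
and let $\delta$ be given by Lemma \ref{lem bowen} with $\eta a$ in place of $\eta$. Given $T$ and $\epsilon$, let $n$ be the least integer with $na\ge T+3$. Set $\rho=c_1\epsilon e^{-Can}$, where $c_1\le c_0$ is a small constant.

We first claim that
\begin{equation}\label{eqn cov}
\cov(Z_n(\rho),n,\delta)\le Bn\,e^{(\hrec+2\eta)an}.
\end{equation}
The part in $W$ contributes a bounded amount, since $f|_W$ is the identity. Let $(r,x)\in Z_n(\rho)$ and $t=nH'(r)\le an$. If $c_1$ is small, then $d(x,\varphi^tx)\le B\rho\le e^{-Can}$, so $x\in R_C(\lfloor t\rfloor)$.

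Fix a small $\delta'$. Divide $[1,r_0+1]$ into $O(n)$ intervals of length at most $\delta'/n$, on each of which $j=\lfloor nH'\rfloor$ is constant. Take the product of such an interval with a subset of $Y$ whose Reeb images have diameter at most $\delta'$ up to time $j$. The images of this product under $f^0,\dots,f^n$ have diameter $O(\delta')$, which we may assume to be at most $\delta$. Since $\cov(R_C(j),j,\delta')\le Be^{(\hrec+2\eta)j}$ for all $j$, the claim follows.

Now average Lemma \ref{lem tomograph} over $|s|\le\rho$, and use Lemma \ref{lem crofton} and \eqref{eqn cov}. As $\rho^{-m/\nu}\le B\epsilon^{-\eta}e^{\eta an}$, we get
\[
b_\epsilon(T)\le b_\epsilon(na-3)\le Bn\,\epsilon^{-\eta}e^{(\hrec+4\eta)an}\le B\epsilon^{-\eta}e^{(\hrec+5\eta)T}.
\]
Since $\eta$ was arbitrary, the theorem follows.
\end{proof}

Taking $\epsilon=e^{-cT}$ and letting $\eta\to0$ gives the second assertion of Theorem \ref{intro bound}. The estimate also controls total persistence.

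\begin{cor}
For every $p>0$, the sum of $\min\{\mathrm{length},T\}^p$ over the bars beginning below $T$ has exponential growth rate at most $\hrec(\alpha)$.
\end{cor}

\begin{proof}
The sum equals $\int_0^Tp\,\epsilon^{p-1}b_\epsilon(T)\,d\epsilon$. Apply Theorem \ref{thm bound} with $\eta<p$, and use $b_\epsilon\le b_1$ for $\epsilon\ge1$.
\end{proof}

\section{Reeb flows from Hamiltonian flows}

In this section we describe the two operations from which the examples are built. We also show that the range of thresholds in Theorem \ref{intro bound} is optimal.

\subsection{Inserting a Hamiltonian}
Let $\dim Y=2l+1$, and let $\lambda_0$ be the radial primitive of the standard symplectic form $\omega_0$ on $\R^{2l}$. By the neighborhood theorem for transverse knots, $\xi$ has a contact form $\alpha_*$ that equals $dt+\lambda_0$ on an embedded solid torus $V=\R/\Z\times\mathbb B$. Here $\mathbb B\subset\R^{2l}$ is a closed ball centered at $0$. Set
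\[
h_*:=\htop(\alpha_*).
\]
On the standard sphere we take the round form of period $1$, so that $h_*=0$.

Let $\cH$ be a compactly supported $1$-periodic Hamiltonian on $\R^{2l}$, and let $\phi=\phi^1_\cH$. For small $\mu>0$, the Hamiltonian $\cH^\mu(t,p)=\mu^2\cH(t,p/\mu)$ is supported in the interior of $\mathbb B$, and its flow is conjugate to that of $\cH$. Set
\[
\alpha_\cH:=\alpha_*-\cH^\mu\,dt.
\]
This is a familiar way of inserting dynamics in a Reeb flow, cf.\ \cite{AASS}. On $V$, the kernel of $d\alpha_\cH$ is spanned by $\partial_t+X_{\cH^\mu}$, and $\alpha_\cH$ takes the value $1+O(\mu^2)$ on this vector. We take $\mu$ so small that this value lies in $[\frac34,\frac54]$. Then the segment from $\alpha_*$ to $\alpha_\cH$ consists of contact forms, and by Gray's theorem we may regard $\alpha_\cH$ as a contact form for $\xi$.

The Reeb flow of $\alpha_\cH$ is that of $\alpha_*$ outside $V$, and is a suspension of $\phi$ on $V$. A $k$-periodic orbit of $\cH$ with action $\mathcal A$ gives a closed Reeb orbit of period $k+\mu^2\mathcal A$, and all closed Reeb orbits in $V$ arise in this way. By (E3),
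\begin{equation}\label{eqn insertion}
\tfrac12\htop(\phi)\le\htop(\alpha_\cH)\le\max\{h_*,2\htop(\phi)\}.
\end{equation}

\begin{lem}\label{lem insertion}
Suppose that the sets $P_k=\{p\in\mu^{-1}\mathbb B\mid|\phi^kp-p|\le e^{-k}\}$ have growth at most $\epsilon$ under $\phi$. Then $\hrec(\alpha_\cH)\le\max\{h_*,2\epsilon\}$.
\end{lem}

\begin{proof}
It suffices to show that $V\cap R_3(T)$ has growth at most $2\epsilon$. Let $T$ be large. A point of this set reaches a point $(0,\mu p)$ within time $2$. There is an integer $k\le2T$ such that the $k$-th return time $\tau_k(p)$ is at least $T-1$ and $|\phi^kp-p|\le Be^{-3T}\le e^{-k}$. Thus $p\in P_k$. The choices of $k$ and of the initial time shift contribute only a factor $O(T)$ to the covering number.

It remains to account for the time change. Let $E$ be a set whose images under $\phi^0,\dots,\phi^k$ have diameter at most $\delta'$. Each increment $\tau_{i+1}-\tau_i$ with $i<k$ varies by at most $B\delta'$ on $E$. Fix $p_0\in E$ and $j\in\N$, and sort the points $p\in E$ by the integers
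\[
\left\lfloor\frac{\tau_{ij}(p)-\tau_{ij}(p_0)}{Bj\delta'}\right\rfloor,\qquad 0\le i\le k/j.
\]
Consecutive integers in this list differ by at most $1$, so there are at most $3^{k/j}$ classes. In one class, the return times agree up to $2Bj\delta'$, so the Reeb orbits stay $O(j\delta')$-close up to time $T$. For given $\delta$ and $j$, choose $\delta'\ll\delta/j$. The growth is then at most $2(\epsilon+\frac1j\log3)$, and we let $j\to\infty$.
\end{proof}

\subsection{Optimality of the exponential threshold}

\begin{prop}\label{prop optimal}
Let $\epsilon(T)>0$ satisfy $\frac1T\log\epsilon(T)\to-\infty$. Each standard sphere of dimension at least $3$ has a contact form with $\htop=0$ and
\[
\limsup_{T\to\infty}\frac1T\log^+b_{\epsilon(T)}(T)=\infty.
\]
\end{prop}

\begin{proof}
Choose an increasing sequence $T_j\ge j$ with $\epsilon(T_j)\le\epsilon_j:=e^{-j^2T_j}$, and let $N_j=\lceil e^{jT_j}\rceil$. Fix a radial bump function whose only critical point with non-zero value is a non-degenerate maximum. For each $j\ge j_0$, take $N_j$ rescaled copies of it, with radius $2^{-j}/N_j$ and heights $2(N_j+i)\epsilon_j$, $1\le i\le N_j$. Place all the copies on disjoint balls in $\mathbb B$, and let $\cH$ be their sum.

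The $C^\nu$-norm of a bump in the $j$-th group is $O(2^{j\nu}N_j^{\nu+1}\epsilon_j)$, which tends to $0$ as $j\to\infty$. So $\cH$ is smooth. For large $j_0$, it is $C^2$-small, its $1$-periodic orbits are constant, and we may take $\mu=1$. Every orbit of $\cH$ is closed, so $\htop(\alpha_\cH)=0$ by the variational principle and \eqref{eqn insertion}.

The part of $\Spec(\alpha_\cH)$ below $\frac32$ consists of $1$ and the numbers $1-c$, where $c$ is the height of a bump. The number $1-c$ is the period of exactly one closed orbit, which is simple and non-degenerate. Its local homology is non-zero \cite{CFHW}, so $1-c$ is an endpoint of a bar. For a bump in the $j$-th group, $1-c$ is at distance more than $\epsilon_j$ from $0$ and from the rest of the spectrum. Hence $b_{\epsilon(T_j)}(T_j)\ge N_j/2$.
\end{proof}

\subsection{Driving a horseshoe}\label{subsec drive}
Let $(X,\omega)$ be a symplectic manifold with a smooth map $\theta:X\to\R/\Z$. Assume that the vector field $X_\theta$ has a complete flow $\Xi^u$; this flow preserves $\theta$. Let $F$ be a compactly supported autonomous Hamiltonian on $X$.

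Let $D$ be an open ball of positive even dimension, and let $\kappa$ be a compactly supported radial function on $D$ that equals $1$ on a closed concentric ball $D_0$. Let $G:\R/\Z\times D\to\R$ be supported in the interior of $D_0$, with flow $g^t$. We can choose $G$ so that $g=g^1$ has a compact hyperbolic set with entropy $h_G>0$. For instance, take the product of a planar horseshoe with a hyperbolic linear map, cut off far away, and rescale. Rescaling also makes $G$ and its support as small as we like, without changing $h_G$.

Define $\pi:X\times D\to X$ and an autonomous Hamiltonian $\cH$ on $X\times D$ by
\begin{equation}\label{eqn twist}
\pi(x,y)=\Xi^{-G(\theta(x),y)}(x),\qquad \cH(x,y)=\kappa(y)\,F(\pi(x,y)).
\end{equation}
To describe its flow, let $\widetilde X=\{(x,\vartheta)\in X\times\R\mid\vartheta\equiv\theta(x)\}$ and define
\[
\Psi:\widetilde X\times D\to X\times D,\qquad\Psi(x,\vartheta,v)=\big(\Xi^{G(\vartheta,g^\vartheta v)}(x),\,g^\vartheta v\big).
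\]
This is a covering map, with deck group generated by $(x,\vartheta,v)\mapsto(x,\vartheta+1,g^{-1}v)$.

\begin{lem}\label{lem twist}
The map $\Psi$ is symplectic, and $\cH\circ\Psi=\kappa(v)F(x)$. Moreover:
\begin{enumerate}
\item On the invariant set $X\times D_0$, in the coordinates $(\pi,y)$, the flow of $\cH$ is
\[
(x,y)\mapsto\big(\phi_F^tx,\ g^{\vartheta(t)}(g^{\vartheta(0)})^{-1}y\big),
\]
where $\vartheta(t)$ is a real lift of $\theta(\phi_F^tx)$. On the complement, it is the flow of $\kappa F$.
\item If the flow of $F$ has zero entropy, so does the flow of $\kappa F$.
\item If $\dot\theta=\sigma>0$ on a non-empty compact invariant set of $F$, then $\htop(\phi^1_\cH)\ge\sigma h_G$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $u=G(\vartheta,g^\vartheta v)$. The first component of $\Psi$ pulls $\omega$ back to $\omega-du\wedge d\vartheta$. The second pulls $\omega_0$ back to $\omega_0+du\wedge d\vartheta$. So $\Psi$ is symplectic. We have $\pi\circ\Psi=x$ and $\kappa\circ g^\vartheta=\kappa$, which gives the formula for $\cH\circ\Psi$.

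The flow of $\kappa(v)F(x)$ is $(\phi_F^{\kappa t},\phi_\kappa^{Ft})$, and $\kappa$ and $F$ are first integrals. This proves (1). It also proves (2), by (E2), since the flow of $\kappa$ rotates each concentric sphere isometrically. In (3), the map $(\theta,y)$ sends the flow over the invariant set onto the suspension of $g|_{D_0}$, run at speed $\sigma$.
\end{proof}

\section{Strict inequality in dimension at least seven}

In this section we prove the following.

\begin{thm}\label{thm gap}
Let $\dim Y\ge7$ and $\epsilon,M>0$. There is a contact form $\alpha$ for $\xi$ with $\hrec(\alpha)\le h_*+\epsilon$ and $\htop(\alpha)\ge M$. It is a $C^\infty$-limit of contact forms for $\xi$ that have $\hbar\ge M$ for every Liouville filling.
\end{thm}

\subsection{A fast trap and a slow corridor}
For $L\ge20$, consider the product of two cylinders
\[
X=(\R/\Z\times\R)_{\theta,c}\times(\R/L\Z\times\R)_{z,\zeta},\qquad\omega=dc\wedge d\theta+d\zeta\wedge dz.
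\]
We will construct a flow on $X$ with one circle on which $\theta$ moves quickly. Nearby orbits linger at this circle. However, in order to close up they must cross a corridor where $\theta$ stands still, and this takes much longer.

\begin{prop}\label{prop base}
Let $\sigma\in\sqrt2\,\N$, $\sigma>0$, and $\epsilon'>0$. For large $L$, there is a compactly supported $F:X\to\R$ such that:
\begin{enumerate}
\item the flow of $F$ has zero entropy;
\item $F=\sigma c+z^2+\zeta^3+\sigma^2c^2\zeta$ near the circle $\{c=z=\zeta=0\}$;
\item for all large integers $k$, every orbit with $d(x,\phi_F^kx)\le e^{-k/2}$ satisfies $\int_0^k|\dot\theta|\,dt\le\epsilon'k$.
\end{enumerate}
\end{prop}

Let $\beta:\R\to[0,1]$ be smooth, supported in $(-1,1)$, and equal to $1$ on $[-\frac12,\frac12]$. Fix $0<u_0\le\frac12$ with $4u_0\sup|\beta'|\le1$. For $|u|\le u_0$ and $z\in[-L/2,L/2]$, set
\[
F_u(z,\zeta)=\zeta^3+z^2\beta(z/3)+\beta(z)\beta(\zeta)(u+u^2\zeta).
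\]
The flow of $F_u$ is $\dot z=\partial_\zeta F_u$, $\dot\zeta=-\partial_zF_u$. Since $\beta'$ vanishes on $[-\frac12,\frac12]$, the choice of $u_0$ gives
\begin{align}
\dot z&\ge\zeta^2&&\text{everywhere},\label{eqn z}\\
-z\dot\zeta&\ge z^2&&\text{for }|z|\le\tfrac32,\label{eqn zeta}\\
\dot z=3\zeta^2+u^2,\quad\dot\zeta&=-2z&&\text{for }|z|,|\zeta|\le\tfrac12.\label{eqn box}
\end{align}
Let $U=\{|z|\le1,\ |\zeta|\le1\}$. An orbit that meets $U$ has energy $|E|\le3$, and therefore stays in $\{|\zeta|\le3\}$. In the \emph{corridor} $\{|z|\ge3\}$, it moves with
\begin{equation}\label{eqn corridor}
\dot z=3|E|^{2/3}.
\end{equation}

\begin{lem}\label{lem passage}
For $0<|E|\le3$, one passage of an orbit of energy $E$ through the strip $\{|z|\le1\}$ takes time at most $150|E|^{-2/3}$.
\end{lem}

\begin{proof}
Put $w=|E|^{2/3}/10<\frac12$. During the passage, $z$ is non-decreasing, and $\zeta$ increases while $z<0$ and decreases while $z>0$. By \eqref{eqn zeta} and $|\zeta|\le3$, the time spent in $\{w\le|z|\le1\}$ is at most $12/w$. By \eqref{eqn z}, the time spent in $\{|z|\le w,\ |\zeta|\ge w\}$ is at most $2/w$.

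The remaining box $\{|z|,|\zeta|\le w\}$ is visited in at most two time intervals. If it is visited at all, then $|E|\le w^3+w^2+2|u|$, so $|u|\ge|E|/4$. In the box, \eqref{eqn box} gives $\ddot\zeta\le-2u^2$. Comparing the midpoint of a visit of length $\ell$ with its ends, we get $u^2\ell^2/4\le2w$. Hence $\ell\le4|E|^{-2/3}$. The total time is at most $(120+20+8)|E|^{-2/3}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop base}]
Choose a smooth $u:\R\to[-u_0,u_0]$ with $0\le u'\le\sigma$, such that $u(c)=\sigma c$ near $0$ and $u'(c)=0$ for $|c|\ge1$. Set
\[
F=\beta(c/L)\,\beta(\zeta/8)\,F_{u(c)}(z,\zeta).
\]
Property (2) is clear. The function $c$ is a first integral and $\dot\theta=\partial_cF$. On each level of $c$, the flow is an extension of a flow on a cylinder by circle rotations. So (1) follows from (E1) and (E2).

We prove (3). If $|c|\ge1$, then $|\dot\theta|\le B/L$ with $B$ independent of $L$, and (3) holds for large $L$. If $|c|\le1$, then $|\dot\theta|\le2\sigma$, and $\dot\theta=0$ when $(z,\zeta)\notin U$. So we may assume that the orbit segment meets $U$. It then projects to an orbit of $F_u$ of some energy $E$. Put $\rho=e^{-k/2}$. The total increase of a lift of $z$ is within $\rho$ of $jL$ for an integer $j\ge0$.

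\emph{Case 1: $j\ge1$.} The segment travels a distance at least $j(L-7)$ in the corridor. By \eqref{eqn corridor}, $E\ne0$ and
\[
k\ge\tfrac13\,j(L-7)|E|^{-2/3}.
\]
It makes at most $j+1\le2j$ full or partial passages through the strip. By Lemma \ref{lem passage}, the time it spends in $U$ is at most
\[
300\,j\,|E|^{-2/3}\le\frac{900\,k}{L-7}.
\]
This gives (3) for large $L$.

\emph{Case 2: $j=0$.} We show that this is impossible for large $k$. Here $z$ varies by at most $\rho$, so \eqref{eqn zeta} applies throughout. If $|z|>2\rho$ at some time, then $|z|>\rho$ at all times, and $\zeta$ changes by more than $k\rho$. This contradicts $d(x,\phi^k_Fx)\le\rho$. So $|z|\le2\rho$ and $|\dot\zeta|\le4\rho$ throughout.

By \eqref{eqn z}, $\int_0^k\zeta^2\,dt\le\rho$. Hence $|\zeta|\le\sqrt\rho+4k\rho\le2\sqrt\rho$ at all times. Now \eqref{eqn box} gives $u^2\le\rho$, so $c$ lies where $u'=\sigma$. Therefore $\dot\theta=\sigma(1+2u\zeta)=\sigma+O(\rho)$, and
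\[
\operatorname{dist}(k\sigma,\Z)=O(ke^{-k/2}).
\]
But $\sigma$ is a quadratic irrational, so $k\operatorname{dist}(k\sigma,\Z)$ is bounded away from zero.
\end{proof}

\subsection{The proof of Theorem \ref{thm gap}}
\begin{proof}
Take $D$ of dimension $\dim Y-5\ge2$, and $G$ as in Section \ref{subsec drive}. Choose $\Lambda_G>0$ such that $g^\vartheta$ is $e^{\Lambda_G|\vartheta|}$-Lipschitz for all $\vartheta\in\R$. Choose $\sigma\in\sqrt2\,\N$ with $\sigma h_G>2M$, and $\epsilon'$ with $2\epsilon'\Lambda_G\dim D\le\epsilon$. Let $F$ be given by Proposition \ref{prop base}, and $\cH$ by \eqref{eqn twist}.

A bounded part of a cylinder is symplectomorphic to a planar annulus. So a neighborhood of $\supp\cH$ embeds symplectically in $\R^{2l}$, and we extend $\cH$ by zero. Set $\alpha=\alpha_\cH$. The circle $\{c=z=\zeta=0\}$ is an orbit of $F$ with $\dot\theta=\sigma$. By Lemma \ref{lem twist}(3) and \eqref{eqn insertion}, $\htop(\alpha)\ge M$.

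Next we bound the growth of the sets $P_k$ of Lemma \ref{lem insertion}. By Lemma \ref{lem twist}(1) and (2), only the points of $X\times D_0$ with $\pi\in\supp F$ can contribute. For such a point of $P_k$, with $k$ large, Proposition \ref{prop base}(3) applies to its image under $\pi$.

Fix a small $\delta'$. Since $F$ has zero entropy, $\supp F$ is covered by $e^{o(k)}$ sets whose images have diameter at most $\delta'$ up to time $k$. For the points of $P_k$ over one such set, we can choose the lifts $\vartheta(t)$ so that they agree up to $O(\delta')$ and satisfy $|\vartheta(t)|\le\epsilon'k+2$ on $[0,k]$. By Lemma \ref{lem twist}(1),
\[
y(t)=g^{\vartheta(t)}v,\qquad v=(g^{\vartheta(0)})^{-1}y(0).
\]
Divide the range $D_0$ of $v$ into pieces of diameter $\delta'e^{-\Lambda_G(\epsilon'k+2)}$. Orbits that belong to the same piece stay $O(\delta')$-close. Hence $\gr(P_k)\le\epsilon'\Lambda_G\dim D\le\epsilon/2$, and Lemma \ref{lem insertion} gives $\hrec(\alpha)\le h_*+\epsilon$.

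For the last assertion, take rationals $\sigma_j=p_j/q_j\to\sigma$. Let $\chi$ be a cut-off function equal to $1$ near the circle, and set
\[
F_j=F+\chi\cdot\Big[(\sigma_j-\sigma)c+e^{-q_j}\Big(z\zeta+\tfrac12c^2+\cos2\pi(q_j\theta-p_jt)\Big)\Big].
\]
Then $F_j\to F$ in $C^\infty$. The curve $\theta=\sigma_jt$, $c=z=\zeta=0$ is a $q_j$-periodic orbit of $F_j$. With $\theta_1=\theta-\sigma_jt$, the linearized equations along it are
\[
\dot\theta_1=e^{-q_j}c,\quad\dot c=e^{-q_j}(2\pi q_j)^2\theta_1,\quad\dot z=e^{-q_j}z,\quad\dot\zeta=-2z-e^{-q_j}\zeta.
\]
So this orbit is hyperbolic.

Define $\cH_j$ from $F_j$ by \eqref{eqn twist}. The description in Lemma \ref{lem twist}(1) of the flow on $X\times D_0$ remains valid for time-dependent $F_j$. Near the hyperbolic orbit, $\phi^{q_j}_{\cH_j}$ is therefore the product of $\phi_{F_j}^{q_j}$ and $g^{p_j}$ in the coordinates $(x,v)$. So the Reeb flow of $\alpha_{\cH_j}$ has a compact hyperbolic set of entropy at least $\sigma_jh_G/2$. By \cite[Theorem B]{CGGM1}, the barcode entropy is at least the entropy of any such set. Thus $\hbar(\alpha_{\cH_j})\ge M$ for large $j$. Using the same $\mu$ for all large $j$, we have $\alpha_{\cH_j}\to\alpha$.
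\end{proof}

The inequality $\hbar(\alpha)\le h_*+\epsilon$ in Theorem \ref{intro gap} now follows from Theorem \ref{thm bound}.

\section{Zero barcode entropy and positive topological entropy}

In this section we prove the following.

\begin{thm}\label{thm zero}
Let $(Y,\xi)$ have a Liouville filling, with $\dim Y\ge13$, and let $M>0$. There is a smooth path $\{\alpha_s\}_{s\in[0,1]}$ of contact forms for $\xi$ with constant barcode, such that $\htop(\alpha_0)\le h_*$ and $\htop(\alpha_1)\ge M$.
\end{thm}

\subsection{An arithmetic base}
Let $\mathsf H=\R^3$ be the Heisenberg group, with product
\[
a\cdot q=(a_1+q_1,\ a_2+q_2,\ a_3+q_3+a_1q_2).
\]
The forms $dq_1$, $dq_2$ and $\varpi=dq_3-q_1dq_2$ are left-invariant. Let $e_1,e_2,e_3$ be the dual frame. We use primes for a second copy of $\mathsf H$.

Let a bar denote Galois conjugation in $\Z[\sqrt2]$. The map $b\mapsto(b,\bar b)$ embeds $\Z[\sqrt2]$ as a lattice in $\R^2$. Hence
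\[
\Gamma=\{(a,\bar a)\mid a\in\Z[\sqrt2]^3\}
\]
is a cocompact lattice in $\mathsf H\times\mathsf H$. Let $\mathcal N=\Gamma\backslash(\mathsf H\times\mathsf H)$, and set
\[
X=\mathcal N\times\{(p_1,p_2,I,I')\in\R^4\mid I'>0\},\qquad\omega=d(p_1dq_1+p_2dq_2+I\varpi+I'\varpi').
\]
Explicitly,
\[
\omega=dp_1\wedge dq_1+dp_2\wedge dq_2+dI\wedge\varpi+dI'\wedge\varpi'-I\,dq_1\wedge dq_2-I'\,dq_1'\wedge dq_2',
\]
which is non-degenerate because $I'>0$. Thus $X$ is an exact symplectic manifold of dimension $10$.

Since $b+\bar b\in\Z$ for $b\in\Z[\sqrt2]$, the function $\theta=q_1+q_1'$ is well defined modulo $1$. Its vector field $X_\theta=-\partial_{p_1}-e_2'/I'$ is complete. Put $\mathcal N_0=\{p_1=p_2=I=0,\ I'=1\}$.

\begin{lem}\label{lem arithmetic}
Let $F$ be a compactly supported function of $(p_1,p_2,I,I')$. Then:
\begin{enumerate}
\item the flow of $F$ has zero entropy;
\item $\int d\theta=0$ along every closed orbit of $F$;
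\item if $F=\sigma p_1$ near $\mathcal N_0$, then $\mathcal N_0$ is invariant and $\dot\theta=\sigma$ on it.
\end{enumerate}
\end{lem}

\begin{proof}
From the formula for $\omega$, we find
\[
X_F=F_{p_1}e_1+F_{p_2}e_2+F_Ie_3+F_{I'}e_3'-IF_{p_2}\partial_{p_1}+IF_{p_1}\partial_{p_2},
\]
where the subscripts on $F$ denote partial derivatives. This proves (3).

The flow has a factor on the $(p_1,p_2,I,I')$-space. The factor preserves the planes on which $I$ and $I'$ are constant, so its entropy is zero by (E1) and (E2). On each fiber $\mathcal N$, the time-$t$ map is the right translation by an element whose coordinates $q_1,q_2,q_1',q_2'$ are $O(t)$. In a left-invariant metric, such a translation is $O(1+t)$-Lipschitz. So the fibers have zero growth, and (1) follows from (E2).

For (2), lift a closed orbit to the universal cover. The two ends of the lift differ by some $(a,\bar a)\in\Gamma$. The coordinate $q_1'$ is constant along the lift, so $\bar a_1=0$. Then $a_1=0$ as well, and $\int d\theta=a_1+\bar a_1=0$.
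\end{proof}

\subsection{Embedding the base}
We use Gromov's $h$-principle for isosymplectic embeddings in the open case \cite[3.4.2]{Gr2}, \cite[Theorem 12.1.1]{EM}. For an exact open symplectic manifold of dimension at most $2l-2$, it says the following. Suppose that the differential of a smooth embedding into $\R^{2l}$ is homotopic, through injective bundle maps, to a fiberwise symplectic map $\iota$. Then there is a symplectic embedding whose differential is homotopic to $\iota$ through fiberwise symplectic maps. We need this only near a compact core.

\begin{lem}\label{lem embedding}
For each $l\ge6$, there are a neighborhood $X_0$ of $\mathcal N_0$ in $X$ and a ball $D\subset\R^{2l-10}$ such that $X_0\times D$ embeds symplectically in $\R^{2l}$.
\end{lem}

\begin{proof}
By taking products, it is enough to treat $l=6$. In the invariant frame, the coefficients of $\omega$ depend only on $(I,I')$, which ranges over a half-plane. So $TX$ is trivial as a symplectic vector bundle. Let $\iota$ be a trivialization followed by the inclusion $\R^{10}\subset\R^{12}$.

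By the Smale--Hirsch theorem, there is an immersion $X\to\R^{12}$ whose differential is homotopic to $\iota$. The normal bundle of its restriction to the closed orientable $6$-manifold $\mathcal N_0$ has a nowhere zero section. Hence the normal Euler number vanishes, and so does the algebraic number of double points. By Whitney's theorem \cite{Wh}, this restriction is regularly homotopic to an embedding. Thus a tubular neighborhood of $\mathcal N_0$ has a smooth embedding whose differential is homotopic to $\iota$.

The $h$-principle now gives a symplectic embedding of this neighborhood with trivial symplectic normal bundle. Apply the symplectic neighborhood theorem over a smaller, relatively compact neighborhood $X_0$.
\end{proof}

\subsection{The proof of Theorem \ref{thm zero}}
\begin{proof}
Let $\dim Y=2l+1$, and take $X_0$ and $D$ from Lemma \ref{lem embedding}. Choose a function $F$ as in Lemma \ref{lem arithmetic}, supported in $X_0$ and equal to $p_1$ near $\mathcal N_0$. Choose $G$ as in Section \ref{subsec drive}, so small that $\Xi^u(\supp F)\subset X_0$ for $|u|\le\sup|G|$. Multiply $F$ by a constant $\sigma$ with $\sigma h_G\ge2M$.

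For $s\in[0,1]$, let $\pi_s$, $\cH_s$ and $\Psi_s$ be constructed with $sG$ in place of $G$. Each $\cH_s$ is compactly supported in $X_0\times D\subset\R^{2l}$. Set $\alpha_s=\alpha_{\cH_s}$, with one $\mu$ for all $s$. Since $\cH_0=\kappa F$, Lemmas \ref{lem twist} and \ref{lem arithmetic} together with \eqref{eqn insertion} give
\[
\htop(\alpha_0)\le h_*,\qquad\htop(\alpha_1)\ge M.
\]

By Lemma \ref{lem isospectral}, it remains to show that $\Spec(\alpha_s)$ is independent of $s$. It suffices to show this, for each $k\in\N$, for the set of actions of the $k$-periodic orbits of $\cH_s$. The points outside $\supp\cH_s$ contribute the action $0$.

Let $S\subset\widetilde X$ be the preimage of $\supp F$. A $k$-periodic orbit in $\supp\cH_s$ projects under $\pi_s$ to a closed, possibly constant, orbit of $F$. Since $\theta\circ\pi_s=\theta$, Lemma \ref{lem arithmetic}(2) shows that $\theta$ has winding number zero along it. So the orbit lifts to a loop. It is thus of the form $\Psi_s\circ\gamma$, where $\gamma$ is a $k$-periodic orbit of $\kappa(v)F(x)$ in $S\times D$. Conversely, every such $\gamma$ gives a $k$-periodic orbit of $\cH_s$. The set of these $\gamma$ does not depend on $s$, and the action of $\Psi_s\circ\gamma$ is
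\[
\int_\gamma\Psi_s^*\lambda_0-\int_0^k(\kappa F)(\gamma(t))\,dt.
\]

The form $\Psi_s^*\lambda_0-\Psi_0^*\lambda_0$ is defined and closed near $S\times D$, because both maps are symplectic. It vanishes where $v\notin D_0$, because the two maps agree there. Every loop in $S\times D$ is homotopic in $S\times D$ to a loop in $S\times\{v_0\}$ with $v_0\notin D_0$. So the form integrates to zero over $\gamma$, and the action is independent of $s$.
\end{proof}

On the standard sphere $h_*=0$, so Theorem \ref{thm bound} gives
\[
\hbar(\alpha_1)=\hbar(\alpha_0)\le\htop(\alpha_0)=0<\htop(\alpha_1).
\]
This completes the proof of Theorem \ref{intro zero}.

\end{document}
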